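\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\bP}{\overline P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\begin{document}
\title{Monotonicity of entropy without quasisymmetric rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milnor conjectured that the level sets of topological entropy are connected in the space of real polynomials with real, distinct critical points. Bruin and van Strien proved this, and Kozlovski later found a shorter argument. Both proofs rest on the rigidity theorem of Kozlovski, Shen and van Strien. We give a proof that uses neither this theorem nor density of hyperbolicity. They are replaced by a short degree argument in a finite-dimensional Teichm\"uller space.
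\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Let $f$ be a continuous self-map of $I=[-1,1]$ with finitely many intervals of monotonicity, and let $\ell(f)$ be their number. The topological entropy $h(f)$ is the exponential growth rate of $\ell(f^n)$. In the quadratic family, $h$ is a monotone function of the parameter \cite{MT}. The classical proofs derive this from Thurston's theorem that a critically finite polynomial is determined by its combinatorics.

For families with several parameters, Milnor \cite{Mil} proposed to ask instead whether the level sets of $h$, the \emph{isentropes}, are connected. Fix $b\ge1$ and $\epsilon=\pm1$. Let $P=P^b_\epsilon$ be the space of real polynomials $f$ of degree $b+1$ such that
\begin{enumerate}
\item $f(I)\subset I$ and $f(\partial I)\subset\partial I$;
\item $f$ has $b$ distinct critical points, all in the interior of $I$;
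\item $f'(-1)$ has sign $\epsilon$.
\end{enumerate}

\begin{mainthm}[Bruin and van Strien \cite{BvS}]
For every $h_0\ge0$, the sets
\[
I(h_0)=\{f\in P: h(f)=h_0\},\qquad
I(h_0^+)=I(h_0)\cap\overline{\{f\in P:h(f)>h_0\}}
\]
are connected.
\end{mainthm}

Milnor and Tresser \cite{MTr} proved the cubic case, using a theorem of Heckman. The proof in \cite{BvS} compares polynomials with stunted sawtooth maps. The simplest proof known to us, due to Kozlovski \cite{Koz}, compares them with maps of constant slope and uses induction on renormalization. Both need the fact that partial conjugacy classes of polynomials are connected. This is derived in \cite[Section 3]{BvS} from the rigidity theorem of \cite{KSS}, whose proof takes over ninety pages.

The proof below does not use that fact. The only rigidity it needs is Teichm\"uller's uniqueness theorem for a sphere with finitely many marked points. Its core, Sections~\ref{s:teich} and~\ref{s:pat}, is short and already gives the following. Here $\bP$ is the closure of $P$, in which critical points may collide.

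\begin{thmA}
All isentropes in $\bP$ are connected, and so are the sets $P\cap\{h<h_0\}$ and $P\cap\{h>h_0\}$. The Main Theorem holds for every $h_0$ outside a countable set.
\end{thmA}

The remaining sections keep the critical points apart at the exceptional values of $h_0$, and so give the Main Theorem in full.

\subsection{Related results and sources}
The pullback map is Thurston's \cite{DH}. Its real form, and the use of Brouwer's theorem to realize given combinatorics, come from \cite[Section II.4]{MS}. The spaces in Section~\ref{s:teich} are compactified real analogues of Epstein's deformation spaces, which can be disconnected in the complex setting \cite{HK}. The moves in Lemma~\ref{l:updown} are those used for stunted sawtooth maps in \cite{MTr}. From \cite{BvS} we take the recognition that collisions are a separate difficulty, and the idea of simplifying the dynamics inside periodic intervals first. The surgeries are of a standard kind \cite{BF}, and the masses in Section~\ref{s:plateau} are the constant slope measures of \cite{MT}.

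Levin, Shen and van Strien \cite{LSvS} asked whether positive transversality could simplify the proof of Milnor's conjecture. Our argument is in that spirit, with a degree in place of the sign of a determinant. The main new point is Proposition~\ref{p:finite}.

\section{Strategy of the Proof, organization of the paper and notation}

\subsection{Sublevel and superlevel sets}
Parametrized by critical values, $P$ and $\bP$ are convex. The following standard lemma therefore reduces the problem to sublevel and superlevel sets.

\begin{lemma}\label{l:uni}
If a convex subset of $\R^b$ is the union of two relatively closed connected sets $A$ and $B$, then $A\cap B$ is connected.
\end{lemma}
\begin{proof}
Otherwise some continuous real function $u$ takes exactly the values $0$ and $1$ on $A\cap B$. The map equal to $e^{i\pi u}$ on $A$ and to $e^{-i\pi u}$ on $B$ has a continuous argument $\theta$. Then $\theta-\pi u$ is constant on $A$ and $\theta+\pi u$ is constant on $B$. So $u$ is constant on $A\cap B$, a contradiction.
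\end{proof}

\subsection{The main steps and the organization of the paper}
Section~\ref{s:teich} joins any polynomial to a critically finite one while keeping a prescribed finite part of its combinatorics. Section~\ref{s:pat} joins a critically finite polynomial to a monotone map without raising the entropy, and to the Chebyshev map without lowering it. This proves Theorem~A.

Section~\ref{s:colour} shows that collisions of critical points are harmless if they take place uniformly inside the Fatou set. With this, Section~\ref{s:exact} repeats the first step at exactly constant entropy. The Main Theorem is proved in Section~\ref{s:main}, assuming one proposition about hyperbolic maps. That proposition is proved in Section~\ref{s:plateau}.

\subsection{Notation}
\begin{itemize}
\item[-] For odd $b$, $\bP$ contains one constant map. Every other $f\in\bP$ has critical points $c_1\le\dots\le c_b$ in $I$. We put $c_0=-1$, $c_{b+1}=1$ and $v_j=f(c_j)$. The \emph{laps} are the intervals $[c_j,c_{j+1}]$.
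\item[-] A critical point is \emph{degenerate} if it is multiple or lies in $\partial I$.
\item[-] A cycle is \emph{critical} if it contains a critical point. A point is \emph{captured} if its orbit lands on a critical cycle. A \emph{centre} is a map whose critical points are all captured. The constant map counts as a centre.
\item[-] A \emph{marking} is a finite set $A\subset I$ containing $\partial I$ and the critical points. It cuts $I$ into closed intervals called \emph{gaps}.
\item[-] $Q_n$ is the set of $a\in I$ such that $f^i(a)$ is critical for some $0\le i\le n$.
\item[-] $[a,a']$ is the interval between $a$ and $a'$, in either order. For $J=[a,a']$ and monotone $x$ we write $xJ=[x(a),x(a')]$.
\item[-] $T\in P$ is the Chebyshev map, whose critical values lie in $\partial I$.
\item[-] A \emph{continuum} is a compact connected set. Limits of continua are Hausdorff limits along subsequences, and are again continua.
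\end{itemize}

\subsection{Classical results used}
Besides the measurable Riemann mapping theorem, Koebe's theorems and the variational principle, we use the following.

\smallskip\noindent
(C1) \cite[Section 3]{MTr}. The map $f\mapsto(v_1,\dots,v_b)$ is a homeomorphism from $\bP$ onto the set of $v\in I^b$ with $\epsilon(-1)^j(v_{j+1}-v_j)\ge0$ for $0\le j\le b$. The space $P$ corresponds to strict inequalities. In these coordinates the monotone maps form a convex set.

\smallskip\noindent
(C2) \cite{ALM,MSz,Y}. We have $h(f)=\inf_n\frac1n\log\ell(f^n)$. If $h(f)>0$, there are arbitrarily large $k$, and intervals containing $m$ subintervals with disjoint interiors that each cover the whole under $f^k$, with $\frac1k\log m$ arbitrarily close to $h(f)$. Entropy is continuous on $C^\infty$ self-maps of a finite union of compact intervals. A $C^1$ interval map with bounded periods has a $C^1$ neighbourhood on which $h=0$; this follows from \cite{BH} and Sharkovskii's theorem.

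\smallskip\noindent
(C3) \cite{CG,MS}. The immediate basin of an attracting or parabolic cycle contains a critical point. Unless the cycle is critical, it attracts an infinite critical orbit. There are no wandering intervals: if no iterate of a nondegenerate interval contains a critical point, then each of its points converges to a cycle.

\smallskip\noindent
(C4) Teichm\"uller's theorem \cite{Hub}. Let $A\supset\partial I$ be a finite subset of $I$, and let $x:A\to I$ be strictly increasing and fix $\pm1$. Among the quasiconformal extensions of $x$ to $\C$ that commute with complex conjugation, exactly one, $\phi_x$, has least dilatation. Its Beltrami coefficient $\mu_x$ depends continuously on $x$, in the sense of locally bounded dilatation and almost everywhere convergence. If $x\ne\id$, then $\mu_x=k\bar q/|q|$, where $0<k<1$ and $q\,dz^2$ is a rational quadratic differential with at most a simple pole at $\infty$.

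\smallskip\noindent
(C5) Continuation of fixed points \cite{Br,LS}. Let $F_t$ be a continuous family of self-maps of a convex set $\Delta\subset\R^m$, and let $\mathrm{Fix}=\{(t,x):F_t(x)=x\}$. If $\Delta$ is compact and $t$ ranges over a compact interval, some continuum in $\mathrm{Fix}$ projects onto that interval. If $\Delta$ is open, $t\in[0,t_1)$ and $F_0$ is constant, then the component of $\mathrm{Fix}$ that meets $t=0$ is not compact.

\smallskip
We record one consequence of (C3). Consider a non-critical cycle of period $r$ and put $R=f^{2r}$. Call the cycle \emph{flanked} if the following holds for each of its points $z$, and each side of $z$ in $I$ on which nearby points converge to $z$: on that side $R$ has a critical point $c$, with no critical or fixed point of $R$ strictly between $c$ and $z$. Then $R^j(c)$ tends monotonically to $z$. Every infinite orbit in $I$ converging to the cycle enters some interval $[c,R^m(c)]$.

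\begin{lemma}\label{l:hom}
Suppose that each non-repelling cycle of $f$ is critical or flanked. If only finitely many iterates of a nondegenerate interval $J$ contain a critical point, then an endpoint of some iterate of $J$ has an infinite orbit converging to a cycle.
\end{lemma}
\begin{proof}
Replacing $J$ by an iterate, assume that no iterate contains a critical point. By (C3), both endpoints converge to cycles. If both orbits are finite, some iterate $J'$ is a periodic interval with periodic endpoints. A non-periodic point of $J'$ converges, under the return map, to a non-repelling periodic point $z\in J'$. Its cycle is not critical, so it is flanked. The corresponding point $c$ lies in $J'$, since there is no periodic point strictly between $c$ and $z$. This is a contradiction.
\end{proof}

\section{Every polynomial can be joined to a critically finite one}\label{s:teich}

Fix a non-constant $f\in\bP$.

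\begin{definition}
Let $A\subset I$ contain the critical points of $f$. Let $p\in\bP$, and let $x:A\to I$ be nondecreasing and fix $A\cap\partial I$. The pair $(p,x)$ \emph{follows $f$ on $A$} if $p'$ is a constant multiple of $\prod_{j=1}^b(z-x(c_j))$ and, for all $a,a'\in A$,
\[
f(a)\le a'\ \Rightarrow\ p(x(a))\le x(a'),\qquad
f(a)\ge a'\ \Rightarrow\ p(x(a))\ge x(a').
\]
\end{definition}

These pairs form a compact set. If $a$ and $f(a)$ lie in $A$, then $p(x(a))=x(f(a))$.

Let $A$ be a marking and $B=A\cup f(A)$. Let $\Delta$ be the open simplex of strictly increasing maps $x:A\to I$ that fix $\pm1$. For a strictly increasing $y:B\to I$ fixing $\pm1$, let $p_y\in\bP$ have the critical values $y(v_j)$. Define the \emph{pullback} $\sigma(y)\in\Delta$ as follows. If $a$ lies in the $j$-th lap of $f$, then $\sigma(y)(a)$ is the preimage of $y(f(a))$ in the $j$-th lap of $p_y$. If $\sigma(y)=y|_A$, then $(p_y,y|_A)$ follows $f$ on $A$.

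The pullback forgets the points of $B\setminus A$. We put them back with the extremal map $\phi_x$. For $x\in\Delta$ and $0\le t\le1$, let $\psi_{t,x}$ be the quasiconformal map that fixes $\pm1$ and has Beltrami coefficient $t\,f^*\mu_x$. Put $F_t(x)=\psi_{t,x}|_A\in\Delta$. Then $F_0$ is constant. Since $\phi_x\circ f\circ\psi_{1,x}^{-1}$ is the polynomial in $\bP$ with critical values $\phi_x(v_j)$, we also have
\[
F_1(x)=\sigma(\phi_x|_B).
\]

\begin{lemma}\label{l:rigid}
For $0\le t\le1$, the identity is the only fixed point of $F_t$. In particular, if $f(A)\subset A$, then $(f,\id)$ is the only pair following $f$ on $A$ in which $x$ is injective.
\end{lemma}
\begin{proof}
If $F_t(x)=x$, then $\psi_{t,x}$ extends $x$ and its dilatation is at most that of $\phi_x$. By (C4), $t\,f^*\mu_x=\mu_x$. Suppose $x\ne\id$. Then $t=1$, and $q(f(z))f'(z)^2$ is a constant multiple of $q(z)$. At infinity $q$ vanishes to some order $m\ge3$. Comparing orders gives $(b+1)(m-2)=m-2$, which is absurd. For the last assertion, note that $F_1=\sigma$ when $B=A$.
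\end{proof}

\begin{proposition}\label{p:finite}
For every marking $A$, there is a continuum of pairs following $f$ on $A$ that contains $(f,\id)$ and a pair $(p,x)$ with $p(x(A))\subset x(A)$.
\end{proposition}
\begin{proof}
We use induction on $\#B$, for all $f$ at once. There is nothing to prove if $B=A$. Otherwise choose a nondecreasing retraction $\pi:B\to A$. For $1\le t<2$ put
\[
y_{t,x}=(2-t)\,\phi_x|_B+(t-1)\,x\circ\pi,\qquad F_t(x)=\sigma(y_{t,x}).
\]
The map $y_{t,x}$ is a strictly increasing extension of $x$. By (C5), the component of the fixed point set of $(F_t)_{0\le t<2}$ through $(0,\id)$ is not compact. By Lemma~\ref{l:rigid}, its part with $t\ge1$ is connected, contains $(1,\id)$, and is not compact. Along this part, either $t$ approaches $2$ or $x$ approaches $\partial\Delta$.

Hence the closure of the corresponding set of pairs $(p_y,y)$ is a continuum containing $(f,\id)$ and some $(p,y)$ with $y$ not injective. Restricting to $A$ gives pairs that follow $f$. Put $x=y|_A$. If $p$ is constant, we are done. Otherwise $x(A)$ is a marking for $p$, and $x(A)\cup p(x(A))=y(B)$ has fewer points than $B$. If $(\tilde p,\tilde x)$ follows $p$ on $x(A)$, then $(\tilde p,\tilde x\circ x)$ follows $f$ on $A$. So the induction hypothesis completes the continuum.
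\end{proof}

\begin{lemma}\label{l:entropy}
Let $C$ be a connected set of pairs following $f$ on a set $A\supset Q_n$, with $(f,\id)\in C$.
\begin{enumerate}
\item[(a)] Let $J$ be a nondegenerate interval with endpoints in $A$, at least one of them in $Q_n$. If $p^k(xJ)\supset xJ$ for all $(p,x)\in C$, with $k\ge1$ fixed, then $xJ$ is never a point.
\item[(b)] $\sup_C|h(p)-h(f)|\le\eta_n$, where $\eta_n\to0$ depends only on $f$ and $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The set where $xJ$ is a point is closed. At such a pair the point is fixed by $p^k$, and its orbit contains a zero of $p'$. So for nearby pairs $|(p^k)'|<1$ on $xJ$, and the covering property forces $xJ$ to be a point. The set is therefore also open, and it omits $(f,\id)$.

(b) Let $p$ be non-constant, and let $u\in I$ satisfy $p(u)=x(a')$ with $a'\in Q_{i-1}$, $i\le n$. If $a'$ lies in the image of the lap of $f$ corresponding to that of $u$, then $u\in x(Q_i)$. If not, the defining inequalities force $u$ to be a critical point. By induction, all turning points of $p^n$ lie in $x(Q_n)$. Thus $h(p)\le\frac1n\log(\#Q_n+1)$. Since $\#Q_n\le b\sum_{i\le n}\ell(f^i)$, this gives the upper bound.

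For the lower bound, assume $h(f)>0$ and take a horseshoe as in (C2). Each of its subintervals meets $\bigcup Q_n$. Discarding four of them, we find an interval $J$ with endpoints in $\bigcup Q_n$, and $m-4$ subintervals with disjoint interiors whose endpoints are mapped by $f^k$ onto those of $J$. For large $n$ these relations hold for all pairs in $C$. By (a), $xJ$ is not a point, so $h(p)\ge\frac1k\log(m-4)$.
\end{proof}

\section{Paths of patterns lift to continua of polynomials}\label{s:pat}

\begin{definition}
A \emph{pattern} consists of a finite set $A\subset I$ containing $\partial I$, labelled points $c_1\le\dots\le c_b$ of $A$, and a continuous map $g:I\to I$ that is affine on the gaps of $A$. We require $g$ to have the same boundary values as the maps in $P$, and to be weakly monotone on each $[c_j,c_{j+1}]$, with direction $\epsilon(-1)^j$. The pattern is \emph{Markov} if $g(A)\subset A$.

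A \emph{realization} is a pair $(p,x)$. Here $p\in\bP$, the map $x:I\to I$ is nondecreasing, onto and affine on gaps, $p'$ is a constant multiple of $\prod(z-x(c_j))$, and $p\circ x=x\circ g$ on $A$.
\end{definition}

The \emph{graph} of a pattern has the gaps as vertices, with an arrow $E\to E'$ when $g(E)\cap E'$ is a nondegenerate interval. Its entropy is the logarithm of its spectral radius, or $0$ if it has no cycle. A polynomial with a forward invariant marking defines a Markov pattern, and hence a graph.

For a realization we have $p(xE)=x(g(E))$. So $h(p)$ is at most the entropy of the graph, with equality if the pattern is Markov and $x$ is injective. Call $E$ \emph{collapsed} if $xE$ is a point. An arrow from a collapsed gap leads to a collapsed gap. If $p$ is non-constant, a gap that starts no infinite path is collapsed.

Call a realization \emph{proper} if $p'$ does not vanish identically on $xE$ for any gap $E$ on a cycle of the graph. An infinite path contains cycles arbitrarily far along. So for a proper realization,
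\begin{equation}\label{e:proper}
\text{if $E$ starts an infinite path, then $xE$ is not a single captured point.}
\end{equation}

\begin{proposition}\label{p:lift}
Let $g_t$, $0\le t\le1$, be a continuous family of patterns with the same marked and labelled points, non-constant for $t<1$. Then there is a continuum of triples $(t,p,x)$, on which $t$ takes all values in $[0,1]$, such that $(p,x)$ is a proper realization of $g_t$.
\end{proposition}
\begin{proof}
For injective $x$ and $t<1$, let $p$ have the critical values $x(g_t(c_j))$. Let $\tilde x(a)$ be the preimage of $x(g_t(a))$ in the appropriate lap of $p$, and extend $\tilde x$ affinely over the gaps. For $0<\delta<1$, the map
\[
x\mapsto(1-\delta)\tilde x+\delta\,\id
\]
preserves the compact convex set where $|xE|\ge\delta|E|$ for all gaps $E$. By (C5), it has a continuum of fixed points over $0\le t\le1-\delta$. As $\delta\to0$ we have $\tilde x-x\to0$, so a limit of these continua consists of realizations.

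Suppose that $g_t(E)$ covers at least a fraction $\theta>0$ of $E'$. At a fixed point,
\[
\theta\,|xE'|\le|p(\tilde xE)|\le\frac{|xE|}{1-\delta}\,\max_{\tilde xE}|p'|.
\]
Multiply around a cycle and cancel the lengths, which are positive. The product of the maxima is then bounded below, uniformly as $\delta\to0$ and $t$ converges. So the limit realizations are proper.
\end{proof}

\begin{lemma}\label{l:unique}
Let $(p,x)$ realize a Markov pattern, with $p$ non-constant. Suppose that no gap collapsed by $x$ starts an infinite path. Then every proper realization of the pattern equals $(p,x)$.
\end{lemma}
\begin{proof}
Let $(\tilde p,\tilde x)$ be proper. The gaps not collapsed by $x$ start infinite paths. So the graph has a cycle, $\tilde p$ is non-constant, and $\tilde x$ collapses every gap that $x$ collapses.

Let $E$ be any other gap. As $p$ is critically finite, (C3) and Lemma~\ref{l:hom} show that infinitely many iterates of $xE$ contain a critical point. If $\tilde xE$ were a point, it would therefore be captured, contrary to \eqref{e:proper}. So $\tilde x$ induces an injective map on $x(A)$, and Lemma~\ref{l:rigid} applies.
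\end{proof}

\begin{lemma}\label{l:updown}
Let $f\in\bP$ be non-constant and critically finite.
\begin{enumerate}
\item[(a)] $f$ is joined to a monotone map by a continuum on which $h\le h(f)$. If $h(f)=0$, each map in it has bounded periods.
\item[(b)] $f$ is joined to $T$ by a continuum on which $h\ge h(f)$, and whose points other than $f$ lie in $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the pattern of $f$ on an invariant marking.

(a) A pattern that is not monotone has a run of consecutive interior marked points with a common value forming a strict local maximum or minimum. Move this value inwards until it equals the value at a neighbouring marked point, and repeat. This path of patterns creates no arrows and ends at a monotone pattern. Apply Proposition~\ref{p:lift}; by Lemma~\ref{l:unique} the continuum starts at $f$. If the graph has entropy zero, it has only finitely many simple cycles and they are disjoint, which bounds the periods.

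(b) Split each degenerate critical point, inserting new gaps so that $-1<c_1<\dots<c_b<1$. Define $g_0$ as a lift of $f$ that is constant on the new gaps. By Lemma~\ref{l:unique}, $f$ is its only proper realization. Now move each maximum value linearly to $1$ and each minimum value to $-1$, keeping the other values fixed.

For $t>0$ every gap has an outgoing arrow, and all arrows between old gaps persist. Suppose that a proper realization collapses a gap. A path from it either stays in new gaps, which have labelled endpoints, or meets an old gap, infinitely many of whose $f$-iterates contain critical points. In both cases the gap is realized as a captured point, contrary to \eqref{e:proper}. So $x$ is injective, $p\in P$ and $h(p)\ge h(f)$. At $t=1$ we have $p=T$. Apply Proposition~\ref{p:lift}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Use Proposition~\ref{p:finite} with $A=Q_n\cup\partial I$, together with Lemmas~\ref{l:entropy}(b) and~\ref{l:updown}. For every $\eta>0$, each $f$ is joined to the monotone maps within $\{h\le h(f)+\eta\}$, and to $T$ within $\{h\ge h(f)-\eta\}$. Hence the open subsets $\{h<h_0\}$ and $\{h>h_0\}$ of $\bP$ are connected. Their intersections with $P$ are connected as well, because $P$ is convex and dense.

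The sets $\{h\le h_0\}$ and $\{h\ge h_0\}$ in $\bP$ are nested intersections of closures of such open sets, so they are connected. By Lemma~\ref{l:uni}, so are the isentropes in $\bP$.

A real function on $\bP$ has only countably many local extreme values. For any other $h_0$, the set $P\cap\{h\le h_0\}$ lies between $P\cap\{h<h_0\}$ and its closure, so it is connected. The same holds for $P\cap\{h\ge h_0\}$. Apply Lemma~\ref{l:uni} in $P$, pairing $\{h\le h_0\}$ first with $\{h\ge h_0\}$ and then with the closure of $\{h>h_0\}$.
\end{proof}

\section{Collisions inside the Fatou set are harmless}\label{s:colour}

From now on, $\X\subset\bP$ is either $\{h\le h_0\}$ with $h_0\ge0$, or $\{h\ge h_0\}$ with $h_0>0$. Fix a partition of $P\cap\X$ into two relatively closed sets, and call them \emph{colours}. Our goal is to show that only one colour occurs.

\subsection{Straightening}
A \emph{model} is a quasiregular map $g:\C\to\C$ of degree $b+1$ that commutes with complex conjugation and is a polynomial near infinity. We require that it map $I$ into itself with the boundary values of $P$, and have $b$ simple branch points in the interior of $I$. Let $S(g)\subset P$ be the set of polynomials $\chi g\chi^{-1}$, where $\chi$ is quasiconformal, commutes with conjugation and fixes $\pm1$. The following facts are standard \cite{BF}.

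\begin{enumerate}
\item[(S1)] $S(g)$ is connected: join two invariant conformal structures pointwise by hyperbolic geodesics.
\item[(S2)] Suppose $g$ is $K$-quasiregular and each orbit meets the set where $g$ is not holomorphic at most $b$ times. Pulling back the standard structure gives an element of $S(g)$, with $\chi$ being $K^b$-quasiconformal.
\item[(S3)] If models $g_n$ tend to a model $g$, and $q_n\in S(g_n)$ arise from uniformly quasiconformal $\chi_n$, then all limit points of $q_n$ lie in $S(g)$.
\end{enumerate}
Consequently, the colour of $S(g)$ is constant along a path of models as in (S2), if $K$ is bounded and $S(g)\subset\X$ throughout.

\subsection{Safe sequences}
\begin{definition}
A sequence $p_n\to p$ in $\X$ is \emph{safe} in either of two cases:
\begin{enumerate}
\item[(i)] $p$ is an interior point of $\X$ in $\bP$;
\item[(ii)] $p$ is non-constant, and a fixed complex neighbourhood of its degenerate critical points lies in the filled Julia set of $p_n$ for all large $n$.
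\end{enumerate}
\end{definition}

If all degenerate critical points of $p$ are captured, then every sequence in $\X$ tending to $p$ is safe. The same holds for the constant map, which is interior to $\X$ whenever it belongs to $\X$.

\begin{proposition}\label{p:safe}
The colouring extends to all limits of safe sequences, in such a way that the terms of a safe sequence eventually have the colour of its limit. In particular, a continuum in $\X$ in which every sequence has a safe subsequence has a single colour.
\end{proposition}
\begin{proof}
An interior point of $\X$ has a convex neighbourhood in $\X$, which meets $P$ in a dense connected set. This settles case (i). Let $p_n\to p$ be as in (ii). Below, $c$ ranges over the degenerate critical points of $p$, and $D(c,\rho)$ is the disc of radius $\rho$ about $c$.

\step{1: choice of discs}
The iterates of $p_n$ are uniformly bounded near $c$ and near $p(c)$. By Cauchy's estimate there is a constant $L$ such that, for small $\rho$, large $n$ and all $m\ge1$,
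\begin{equation}\label{e:lip}
|(p_n^m)'|\le L\ \text{ near }p(c),\qquad |(p_n^m)'|\le L\rho\ \text{ on }D(c,4\rho).
\end{equation}
Fix a small radius $\rho_1$. If $p_n^m(c)\in D(c,2\rho_1)$ for some $m\ge1$, then $p_n^m$ is a contraction of $D(c,4\rho_1)$. All such contractions commute, so they share a fixed point $z_n$. Along a subsequence, $z_n$ is either never defined or converges. Choose $\rho\le\rho_1$ so small that the limit, if there is one, is $c$ or lies outside $D(c,5\rho)$. Then for large $n$ and all $m\ge1$,
\begin{equation}\label{e:deep}
p_n^m(c)\in D(c,2\rho)\ \Rightarrow\ p_n^m(c)\in D(c,\rho/4).
\end{equation}

\step{2: separating the critical points}
Let $p_{n,s}$ be the point $(1-s)p_n+sT$ in the coordinates (C1). It lies in $P$ for $s>0$. Let $\beta$ be a smooth cut-off function, radial about each $c$, equal to $1$ on the discs $D(c,\rho/2)$ and to $0$ outside the discs $D(c,\rho)$. Put
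\[
g_{n,s}=p_n+\beta\,(p_{n,s}-p_n).
\]
Choose $s_0>0$ so small, independently of large $n$, that for $0<s\le s_0$ this is a model $g$ of dilatation at most $2$, with $|g-p_n|\le\rho^2$.

We claim that $|g^m(z)-p_n^m(z)|\le2L\rho^2$ for $z\in D(c,\rho)$ and all $m$. Argue by induction, using the last visit of the $g$-orbit to the discs before time $m$. By \eqref{e:lip}, the error inherited from earlier times is multiplied by at most $L\rho\le\frac12$, and the new error is at most $L\rho^2$. This proves the claim.

It follows that $|g^m(z)-p_n^m(c)|\le3L\rho^2<\rho/4$ for $m\ge1$. By \eqref{e:deep}, an orbit that has visited $D(c,\rho)$ can return to it only within $D(c,\rho/2)$. So (S2) applies. Orbits entering the discs are bounded, so the filled Julia set of $g$ contains that of $p_n$. The discs lie in the Fatou sets of both maps, and so carry no invariant measure of positive entropy. Outside the discs the maps agree. Hence $h(g|_I)=h(p_n)$.

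\step{3: definition of the colour}
If $p_n\in P$, then $S(g_{n,s_0})$ has the colour of $p_n$, since $g_{n,0}=p_n$. The models $g_{n,s_0}$ converge to a model that depends only on $p$, $\beta$ and $s_0$. Given two safe sequences in $P\cap\X$ tending to $p$, we may use the same $\beta$ and $s_0$ for subsequences of both. By (S1) and (S3), they cannot have different colours.

Such sequences exist. Indeed, the constant sequence $p$ is safe, and we can apply Step 2 to it and straighten with $s\to0$, so that $\chi\to\id$. We give $p$ their colour.

Finally, let $p_n\to p$ be any sequence as in (ii). For large $n$, the degenerate critical points of $p_n$ lie in its Fatou set, so $p_n$ has a colour. By the preceding paragraph we can replace $p_n$ by an arbitrarily close map in $P\cap\X$ of the same colour, whose filled Julia set contains a slightly smaller fixed neighbourhood of the points $c$. The new sequence is safe, so eventually it has the colour of $p$.
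\end{proof}

The next lemma produces safe sequences near parabolic maps.

\begin{lemma}\label{l:gate}
Let $p_n\to p$ be non-constant maps in $\bP$, and put $R_n=p_n^k$ with $k$ fixed. Let $y_0\in I$ be a critical point of $R_n$, and put $y_j=R_n^j(y_0)$; these points depend on $n$. Suppose that $(y_j)_{j\le m_n}$ is monotone, and that $R_n$ has no critical point in the interior of its convex hull. Here $m_n\to\infty$, and $m_n=\infty$ is allowed.

Then for each $m$, along a subsequence, the iterates $p_n^i$, $i\le km_n$, are uniformly bounded on a fixed complex neighbourhood of $\lim\,[y_0,y_m]$.
\end{lemma}
\begin{proof}
Assume $m\ge2$ and put $R=p^k$. Pass to a subsequence on which each $y_j$ converges and the far end of the hull tends to a point $e$. If $\lim y_0$ is fixed by $R$, it is superattracting and the claim is clear. Otherwise the limits of the $y_j$ are distinct. Also $R$ has no critical point inside the limit hull, since the critical points of the $p_n$ are real.

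Suppose $R'(e)\ne0$. Beyond $y_1$, the derivative $R_n'$ then lies between two positive constants on the hull. So consecutive intervals $[y_j,y_{j+1}]$, $j\ge1$, have comparable lengths. All critical values of $R_n^j$ are real. Hence, for $j+m+2\le m_n$, the inverse branch $(y_j,y_{j+m+2})\to(y_0,y_{m+2})$ extends univalently to the disc with diameter $[y_j,y_{j+m+2}]$. As $|y_2-y_1|$ is bounded below, Koebe's theorems show that its image contains a fixed neighbourhood of $[y_1,y_{m+1}]$. On this neighbourhood $R_n^j$ is bounded. Pulling back once gives a neighbourhood of $[y_0,y_m]$, and the boundedly many remaining iterates do no harm.

If $R'(e)=0$, choose a small disc $D$ about $e$ such that, for large $n$, either $R_n(D)\subset D$ or $R_n(D)\cap D=\emptyset$. The argument above applies until $y_j$ enters the concentric disc of half the radius. In the first case, by Cauchy's estimate, a smaller neighbourhood is then trapped in $D$. In the second case the monotone sequence ends there.
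\end{proof}

\section{Reduction to critically finite maps at constant entropy}\label{s:exact}

\begin{proposition}\label{p:exact}
Every $f\in P\cap\X$ has the colour of a critically finite map in $\X$ whose degenerate critical points are captured. If $\X=\{h\le h_0\}$, this map can be taken to be a centre.
\end{proposition}
\begin{proof}
\step{1: we may assume that all non-repelling cycles are flanked}
Consider an attracting cycle of period $r$ in the interior of $I$. On the components of its immediate basin, use real-symmetric Riemann coordinates $\zeta$ centred on the cycle. By the Schwarz lemma there are centred discs $D_i\Subset D_i'$ with $f(D_i')\subset D_{i+1}$, such that some $D_i$ contains a critical point. This point is simple, so we can choose real $w_i\in D_i$ with $\prod f'(w_i)<0$.

Let $\eta_t$, $0<t\le1$, be a smooth family of real-symmetric diffeomorphisms of $\C$, supported in $\bigcup D_i'$, with $\eta_1=\id$ and $\eta_t(\zeta)=w_i+t(\zeta-w_i)$ on $D_i$. Each orbit of the model $\eta_t\circ f$ meets its non-holomorphic set at most once. Orbits entering the discs converge to a cycle, and the others are unchanged, so the entropy is $h(f)$. For small $t$ the attracting cycle has negative multiplier. Doing this for all such cycles and straightening, we may assume that every interior attracting cycle has negative multiplier.

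Suppose that a non-repelling cycle is not flanked. Then on an attracting side of one of its points $z$ there is a fixed point $e$ of $R=f^{2r}$, with no critical or fixed point of $R$ in $(e,z)$. Let $U$ be the component of the immediate basin containing $(e,z)$. Then $U\cap I$ is $(e,z)$ in the parabolic case, $(e,f^r(e))$ for an interior attracting cycle, and $(e,z]$ for an attracting boundary cycle. In each case the immediate basin contains no critical point, contrary to (C3).

\step{2: removing infinite critical orbits that converge to cycles}
Let $A_n$ consist of $\partial I$, $Q_n$, the first $n$ iterates of the critical points, and the cycles to which critical orbits converge. Proposition~\ref{p:finite} gives continua joining $f$ to critically finite maps $p_n$. Let $C\subset\bP$ be a limit of these continua, with $p_n\to f_1\in C$. Each $p\in C$ belongs to a pair $(p,x)$ following $f$ on $A_\infty=\bigcup A_n$. By Lemma~\ref{l:entropy}(b), $h=h(f)$ on $C$.

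Let $q_n\to p$ in $C$, with $p$ non-constant, and pass to a subsequence on which the associated maps $x_n$ tend to $x$. A degenerate critical point of $p$ has the form $xJ$ for a lap $J$ of $f$. If infinitely many iterates of $J$ contain critical points, then $xJ$ is captured. Otherwise, by Lemma~\ref{l:hom}, the orbit of some point of $J\cap A_\infty$ enters an interval $[c,R^m(c)]$ flanking a cycle. Lemma~\ref{l:gate} applies to the orbits $x_n(R^j(c))$, with $m_n=\infty$. So $q_n$ has a safe subsequence, and $f_1$ has the colour of $f$. If $f_1$ is constant, the proposition is proved; assume it is not.

For each flanking interval $[c,z]$ and large $n$, the map $p_n^{2r}$ is a strictly increasing self-map of the corresponding interval. Its endpoint corresponding to $c$ has a finite orbit, so it is fixed. Hence, for the limit pair $(f_1,x)$, the map $x$ is constant on $[c,R^m(c)]\cap A_\infty$ and its value is captured. In particular, all degenerate critical points of $f_1$ are captured.

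Suppose that the $f_1$-orbit of $x(c_j)$ is infinite and converges to a cycle. It then eventually visits the interiors of laps in a periodic order. So does the $f$-orbit of $c_j$, which therefore converges to a cycle. That orbit is finite or enters a flanking interval. In both cases the $f_1$-orbit of $x(c_j)$ is finite, a contradiction.

\step{3: rounding the critical values}
Rename $f_1$ as $f$. By Step 2 and (C3), its non-repelling cycles are critical. By Lemma~\ref{l:hom}, each nondegenerate lap has infinitely many iterates containing critical points. Take $n$ so large that the image of each such lap meets $Q_n$, and that $Q_n$ contains every critical value in $\bigcup_m Q_m$. Call the remaining critical values \emph{free}. They belong to nondegenerate critical points.

Put $A=Q_n\cup\partial I$. Each free value $v_j$ lies in a gap. Let $v_j^-\in Q_n$ be the endpoint of this gap on the side covered by the laps adjacent to $c_j$, and let $v_j^+$ be the other endpoint. Replacing each free $v_j$ by any point of its gap, and keeping the other values of $f|_A$, gives a pattern. Its realizations follow $f$ on $Q_n$. Let $g^\pm$ be the Markov patterns with the values $v_j^\pm$.

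Take $(p,x)$ from Proposition~\ref{p:finite}. If $p$ is constant, put $f_n=p$; for large $n$ this can happen only if $h(f)=0$. Otherwise $(p,x)$ realizes the Markov pattern $g^0$ that uses $v_j^-$ whenever $p(x(c_j))=x(v_j^-)$, and $v_j^+$ in the other cases. By this choice, an arrow $E\to E'$ of $g^0$ into a collapsed gap satisfies $f(E)\supset E'$. So by Lemma~\ref{l:entropy}(a), there is no cycle of collapsed gaps, and Lemma~\ref{l:unique} applies to $(p,x)$. By Proposition~\ref{p:lift}, the continuum extends along the segment from $g^0$ to $g^\pm$, and reaches a proper realization $f_n$ of $g^\pm$.

If $\X=\{h\le h_0\}$, use $g^-$. Its arrows are coverings under $f$, so $h(f_n)\le h(f)$. Its critical values lie in $Q_n$, so $f_n$ is a centre.

If $\X=\{h\ge h_0\}$, use $g^+$. Every gap has an outgoing arrow and an endpoint in $Q_n$. A collapsed gap would therefore be captured, so by \eqref{e:proper} there is none. Since $g^+(E)\supset f(E)$ for all gaps, $h(f_n)\ge h(f)$. The degenerate critical points of $f_n$ correspond to those of $f$ and are captured.

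Let $C$ be a limit of the continua joining $f$ to $f_n$, with $f_n\to f_\infty\in C$. Again $h=h(f)$ on $C$, and each map in $C$ follows $f$ on $\bigcup Q_n$. Its degenerate critical points come from those of $f$ or from collapsed laps, and so they are captured. By Proposition~\ref{p:safe}, the maps $f$, $f_\infty$ and $f_n$, for large $n$, have the same colour.
\end{proof}

\section{Proof of the Main Theorem}\label{s:main}

If $\X=\{h\le h_0\}$, the monotone maps form a connected set, which is interior to $\X$ by (C2). Call their colour \emph{white}. A centre with $h<h_0$ or with $h=0$ is white, because the continuum in Lemma~\ref{l:updown}(a) lies in the interior of $\X$. The remaining case is proved in the next section.

\begin{proposition}\label{p:plateau}
Let $\X=\{h\le h_0\}$ with $h_0>0$. Then every centre in $\X$ is white.
\end{proposition}

\begin{proof}[Proof of the Main Theorem]
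By Proposition~\ref{p:exact} and the statements above, every map in $P\cap\{h\le h_0\}$ is white. So this set is connected.

For $\X=\{h\ge h_0\}$ with $h_0>0$, take the critically finite map given by Proposition~\ref{p:exact}. The continuum of Lemma~\ref{l:updown}(b) joins it to $T$, and all convergent sequences in that continuum are safe. So every map has the colour of $T$, and $P\cap\{h\ge h_0\}$ is connected. For $h_0=0$ this set is $P$.

Lemma~\ref{l:uni} shows that $I(h_0)$ is connected. By Theorem~A, the closure in $P$ of $\{h>h_0\}$ is connected. Together with $\{h\le h_0\}$ it covers $P$, and their intersection is $I(h_0^+)$. A second application of Lemma~\ref{l:uni} completes the proof.
\end{proof}

\section{Centres of entropy $h_0$ are white}\label{s:plateau}

Throughout this section $\X=\{h\le h_0\}$ and $h_0>0$. Markings of centres are taken to be forward invariant, with every point outside $\partial I$ captured. A \emph{top component} is an irreducible component of the graph that has entropy $h_0$. We shall remove a top component by pushing a critical orbit through a long, nearly parabolic passage.

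\subsection{Collapsing periodic intervals of small entropy}
A family of \emph{blocks} for a marked centre $f$ is a family of disjoint intervals, different from $I$, each a union of gaps, such that $f$ maps each block into a block. We also require that the graph on the gaps inside blocks have entropy less than $h_0$.

For $a$ in a block $[\alpha,\beta]$ with $\alpha<\beta<1$, put $\kappa_t(a)=\min(a,\beta-t(\beta-\alpha))$. On a block containing $1$, use the symmetric cut-off towards $1$. Put $\kappa_t(a)=a$ outside the blocks. Let $g_t$ be the pattern with $g_t=\kappa_t\circ f$ on $A$.

\begin{lemma}\label{l:blocks}
If $f\in\X$, then $g_1$ has a proper realization that is a centre in $\X$ with the colour of $f$.
\end{lemma}
\begin{proof}
A realization of $g_1$ is constant or collapses all blocks. Every cycle of blocks contains a critical point, so the realization is a centre. By Proposition~\ref{p:lift} and Lemma~\ref{l:unique}, it suffices to show that each non-constant realization $(p,x)$ of any $g_t$ is interior to $\X$.

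Let $Z$ be the image under $x$ of the blocks and the captured marked points. It is forward invariant and contains the critical points. The cut-off creates no arrows from gaps inside blocks, so $h(p|_Z)<h_0$.

\smallskip\noindent
{\bf Claim.} Every cycle of $p$ in the boundary of $Z$, relative to $I$, is critical.

Write a point of the cycle as $x(a)$, with $a$ a captured marked point. If the cycle meets the image of a block, choose $a$ in a periodic block. It is enough to show that $p^n(x(a))=x(f^n(a))$ for all $n$. At the first failure, $f^n(a)$ lies in a periodic block $K$ and is moved by the cut-off. The point $x(\kappa_t(f^n(a)))$ lies on the cycle, so it is an endpoint of $xK$, and it differs from $x(f^n(a))$. Hence $x$ is constant on $\kappa_t(K)$. Thus $p$ maps the preceding block to a point, and that block is collapsed. Going backwards around the cycle of blocks, we find that $K$ is collapsed, a contradiction. This proves the claim.

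\smallskip
By the claim, we can enlarge the components of $Z$ slightly to a finite union $W$ of compact intervals. We can arrange that the interior of $W$ in $I$ contains $Z$ and $p(W)$, and that $h(p|_W)=h(p|_Z)$. For $q$ near $p$, the set $W$ is still invariant and contains the critical points, and $h(q|_W)<h_0$ by (C2). The components of $I\setminus W$ correspond to gaps outside the blocks. The map $q$ is monotone on each of them, and moves points between them only along arrows of the graph of $f$. So $h(q)\le h_0$.
\end{proof}

\subsection{The proof of Proposition~\ref{p:plateau}}
Suppose that some centre in $\X$ is not white. Choose such a centre $f$, with a marking $A$, having as few top components as possible. There is at least one, since centres with $h<h_0$ are white.

\step{1: normalization}
Choose a top component $\Gamma$ from which no other top component can be reached. Consider the gaps that can be reached from $\Gamma$ but are not in it. The components of their union are blocks. Lemma~\ref{l:blocks} gives a centre of the same colour, whose graph is a subgraph of the part outside the blocks. By minimality it still contains all of $\Gamma$. So we may assume that the union $Y$ of the gaps of $\Gamma$ is forward invariant.

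We may also assume that $Y\cap\partial I=\emptyset$. A boundary point that is not captured has only boundary points as marked preimages, so it cannot lie in $Y$. If some boundary point is captured, note that $f$ is monotone on each side of $I$ and that infinity is attracting. So $I$ extends to a larger invariant interval, with the same boundary behaviour and with no captured endpoint. Rescaling that interval to $I$ gives a centre with the same top components, for which the added gaps are blocks. By Lemmas~\ref{l:blocks} and~\ref{l:unique}, it has the colour of $f$.

Since $\Gamma$ has positive entropy, $f$ has a turning point $c'$ in the interior of $Y$. Take $c'$ periodic if possible, and in that case put $c=c'$. Otherwise, let $j\ge1$ be the time at which $c'$ lands on a cycle, and let $c$ be a critical point of this cycle. Let $r$ be the period of $c$ and put $z_i=f^i(c)$.

Replace $A$ by $f^{-m}(A)\cap I$. Each pullback replaces the graph by its graph of arrows, so the top components are preserved. For large $m$, gaps in $Y$ adjacent to distinct points of the orbit of $c'$ are disjoint.

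\step{2: a path of patterns}
For $i\ge1$, let $E_i'$ be the gap adjacent to $f^i(c')$ on the side covered by $f^i$ near $c'$. If $c=c'$, this sequence has period $k=r$. If $c\ne c'$, the cycle has no turning point interior to $Y$, so it lies entirely in the interior or entirely in the boundary of $Y$. The sequence is then periodic from $i=j$ on, with period $k=r$ or $k=2r$. When $k=2r$ there is no turning point on the cycle. Index the periodic gaps as $E_i$, $i \bmod k$, so that $E_i$ is adjacent to $z_i$ and $f(E_i)\supset E_{i+1}$.

As $\Gamma$ is not a single cycle, there are arbitrarily large $N$ with $f(E_N)\ne E_{N+1}$. Let $y_{N+1}$ be the endpoint of $E_{N+1}$ other than $z_{N+1}$. For $1\le i\le N$, let $y_i\in E_i$ be the preimage of $y_{i+1}$, and put $y_0=c$. The points $y_1,\dots,y_N$ are interior to their gaps, and $y_{i+k}$ is farther from $z_i$ than $y_i$ is.

If $c\ne c'$, fix a large $M$ with $E_M=E_j'$, independent of $N$. Put $u_j=y_M$, and for $1\le i<j$ let $u_i\in E_i'$ be the preimage of $u_{i+1}$.

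Add the points $y_i$ and $u_i$ to the marking. Define patterns $g_t$ that agree with $f$ at all marked points, except that
\[
g_t(c)=y_1,\qquad g_t(c')=u_1\ \text{ if }c'\ne c,\qquad
g_t(y_N)=(1-t)\,y_{N+1-k}+t\,y_{N+1}.
\]
Proposition~\ref{p:lift} gives a continuum $C_N$ joining a proper realization $f_N^0$ of $g_0$ to a proper realization $f_N^1$ of $g_1$.

\step{3: $f_N^1$ is a white centre}
Under $g_1$ every marked point outside $\partial I$ reaches a critical point, so $f_N^1$ is a centre. The set $Y$ is still invariant, and the arrows between gaps outside $Y$ are unchanged. By minimality, it suffices to show that the spectral radius $\lambda$ of $g_1$ on $Y$ is less than $s=e^{h_0}$.

Suppose $\lambda\ge s$. A nonnegative eigenvector gives masses $\nu$ to the gaps in $Y$, not all zero, such that $\nu(g_1(J))=\lambda\nu(J)$ for each union of gaps $J$ on which $g_1$ is monotone. Let $(w_E)_{E\in\Gamma}$ be a positive left eigenvector of $\Gamma$, so that $\sum w_E\,\nu(f(E))=s\sum w_E\,\nu(E)$. Then
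\begin{equation}\label{e:pf}
0\le(\lambda-s)\sum_{E\in\Gamma}w_E\,\nu(E)=\sum_{E\in\Gamma}w_E\big(\nu(g_1(E))-\nu(f(E))\big).
\end{equation}
Only gaps adjacent to $c$ or $c'$ contribute on the right. Put $B=[z_1,y_1]$ and $D=[y_0,y_k]$. Note that $g_1^{r-1}$ maps $B$ monotonically onto $[y_0,y_r]$.

If $c=c'$, the images of the two gaps at $c$ lose $B$, and nothing is gained. So $\nu(B)=\nu(D)=0$.

If $c\ne c'$, two images lose $B'=[f(c'),u_1]$, and at most one image gains $B$. We have
\[
\nu(B')=\lambda^{1-j}\nu[z_M,y_M]\ge\lambda^{1-j}\nu[y_{M-k},y_M]\ge s^{M-k-j+1}\nu(D).
\]
For $k=r$ we have $\nu(B)\le\nu(D)$. For $k=2r$, the map $g_1^r$ sends $[y_0,y_r]$ monotonically onto $[y_0,y_r]\cup D$, and so $\nu(B)\le\nu(D)/(s-1)$. Choose $M$ large in terms of $s$, $k$, $j$ and the $w_E$. Then \eqref{e:pf} forces $\nu(B')=\nu(B)=\nu(D)=0$.

In both cases $\nu(f(E))=\lambda\nu(E)$ for all $E\in\Gamma$. The gap $E_{N+1}$ is covered by iterates of $B$ and $D$, so it has mass zero. By irreducibility all masses vanish, a contradiction.

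\step{4: $f_N^0$ is a centre with the colour of $f$}
Let $(p,x)$ be this realization. Since $g_0(y_N)=g_0(y_{N-k})$, the intervals $[y_i,y_{i+k}]$, $0\le i\le N-k$, are collapsed, by descending induction. So $p^k$ fixes $x(c)$, and $p$ is a centre in which all critical points are captured within a time independent of $N$.

Let $K_i$ be the smallest closed interval containing $x(z_i)$ and the points $p^n(x(c))$ with $n\equiv i\pmod r$. The map $p$ sends $K_i$ monotonically into $K_{i+1}$. For each gap $E$ of $A$ we have $p(xE)\subset x(f(E))\cup K_1$. Hence
\begin{equation}\label{e:bound}
h(p)\le h(f)= h_0.
\end{equation}

The nondegenerate intervals among the $K_i$ and, if $c\ne c'$, the intervals $x[f^i(c'),u_i]$ with $1\le i<j$, form a family of blocks. Indeed, what remains of each gap of $A$ outside these intervals is a single gap, and these remainders have the same arrows between them as for $f$. By \eqref{e:proper}, none of them is collapsed. The pattern obtained by collapsing the blocks is therefore realized by $f$. By Lemmas~\ref{l:blocks} and~\ref{l:unique}, $p$ has the colour of $f$.

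\step{5: the limit $N\to\infty$}
Fix the residue of $N$ modulo $k$. Let $C$ be a limit of the $C_N$, with $f_N^0\to f^0\in C$ and $f_N^1\to f^1\in C$. Each $p\in C$ comes with a limit $x$ on $A$. The orbit of $x(c)$ runs through the intervals $xE_i$ forever, and is monotone under $p^k$. So the proof of \eqref{e:bound} applies, and $C\subset\X$.

Within a bounded time, each critical point of $p\in C$ lands on a critical cycle of bounded period or on the orbit of $x(c)$, at a bounded distance in time from $x(c)$. Here we use that $M$ is fixed. By Lemma~\ref{l:gate}, every sequence in $C$ has a safe subsequence. The sequence $f_N^0\to f^0$ is safe because $f^0$ is a centre.

It remains to consider $f_N^1\to f^1$, where we may assume that $f^1$ is non-constant. Each critical point of $f_N^1$ reaches another critical point, or itself. It does so either in bounded time, or after one passage along $y_1,\dots,y_{N+1}$ together with boundedly many other steps. By Lemma~\ref{l:gate}, along a subsequence, all iterates up to that time are uniformly bounded on a fixed disc about the starting point. Their derivatives vanish at that point. By Cauchy's estimate, discs of a small fixed radius about the critical points are therefore mapped into one another, and lie in the filled Julia set. So this subsequence is safe too.

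By Proposition~\ref{p:safe}, $f_N^0$ and $f_N^1$ have the same colour for some large $N$. By Steps 3 and 4, $f$ is white. This contradiction proves Proposition~\ref{p:plateau}. \qed

\end{document}
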